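\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Wiener Criterion for the Loewner--Nirenberg Problem]{A Wiener Criterion for the Fully Nonlinear Loewner--Nirenberg Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 35J60, 31C45}

\begin{document}

\begin{abstract}
For $1\le k\le n-1$ we characterize the domains in $\R^n$ that carry a conformal metric with $\sigma_k(-\Ric)=1$ whose conformal factor blows up at every boundary point. Nothing is assumed about the boundary. The condition is a Wiener test for a new capacity, and it extends to a general class of conformally invariant equations. The same capacity characterizes the sets near which all solutions stay bounded, and the domains carrying a complete solution comparable to the quasihyperbolic metric.
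\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge3$, be a domain, let $K=\R^n\setminus\Omega$, and let $g$ be the Euclidean metric. The fully nonlinear Loewner--Nirenberg problem of Ricci curvature asks for a smooth metric $g_v=e^{2v}g$ such that
\begin{equation}\label{ricci}
\sigma_k\big(\lambda(-g_v^{-1}\Ric_{g_v})\big)=1,\qquad \lambda(-g_v^{-1}\Ric_{g_v})\in\Gamma_k\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{blowup}
v(x)\to+\infty\quad\text{as }x\to x_0,\ \text{for every }x_0\in\partial\Omega .
\end{equation}
Here $\lambda(\cdot)$ is the vector of eigenvalues, $\sigma_k$ is the $k$th elementary symmetric function, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. If \eqref{ricci} has a solution in $\Omega$, it has a largest one, $v_\Omega$; otherwise we put $v_\Omega\equiv-\infty$. A point $x_0\in\partial\Omega$ is \emph{regular} if $v_\Omega(x)\to+\infty$ as $x\to x_0$. Thus \eqref{ricci}--\eqref{blowup} is solvable exactly when every boundary point is regular.

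For $k=1$ the equation is semilinear. Smooth boundaries were treated by Loewner and Nirenberg \cite{LN}, Aviles \cite{Av} and V\'eron \cite{Ve}. For arbitrary domains, regular points are characterized by a Wiener test with a Bessel capacity. This is due to Dhersin and Le Gall \cite{DL} for $\Delta u=u^2$ and to Labutin \cite{La1} for general powers; see also Marcus and V\'eron \cite{MV}. Labutin \cite{La2} also characterized completeness of the metric by a second, stronger, test.

For $k\ge2$, Guan \cite{Gu} and Gursky, Streets and Warren \cite{GSW} solved the problem on compact manifolds with smooth boundary. Sui \cite{Su1} considered boundaries made of disjoint smooth compact submanifolds. Provided $v_\Omega\not\equiv-\infty$, a component of codimension $m$ is regular if
\[
\mathbf v_m=\big(\underbrace{n-m,\dots,n-m}_{n-m+1},\underbrace{2-m,\dots,2-m}_{m-1}\big)\in\Gamma_k,
\]
and it is irregular if $\mathbf v_m\notin\overline\Gamma_k$. The borderline case $\mathbf v_m\in\partial\Gamma_k$ was recently shown to be irregular in \cite{Su2}. The results of \cite{Su1} follow work of Gonz\'alez, Li and Nguyen \cite{GLN} on equations for the Schouten tensor. Those authors posed the problem of extending the classification to nonsmooth sets, and expected that a new nonlinear capacity would be needed.

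We solve this problem for \eqref{ricci} when $k\le n-1$. Put
\[
\beta=n-2\ \text{ if }k\ge2,\qquad \beta=\tfrac{n-2}2\ \text{ if }k=1 .
\]

\begin{defn}\label{def:cap}
For a compact set $E\subset\R^n$, let $\Su(E)$ be the set of continuous functions $\phi\ge0$ on $\R^n\setminus E$ that tend to $0$ at infinity and satisfy, in the viscosity sense,
\[
\lambda(-g_\phi^{-1}\Ric_{g_\phi})\in\overline\Gamma_k\ \text{ everywhere},\qquad
\sigma_k\big(\lambda(-g_\phi^{-1}\Ric_{g_\phi})\big)\ge1\ \text{ where }\phi>1 .
\]
The \emph{capacity} of $E$ is
\[
\Ca(E)=\sup_{\phi\in\Su(E)}\mathfrak m(\phi),\qquad \mathfrak m(\phi)=\limsup_{|x|\to\infty}|x|^{2\beta}\phi(x).
\]
\end{defn}

In other words, $\Ca(E)$ is the largest mass at infinity of an asymptotically flat conformal metric on $\R^n\setminus E$ with these curvature bounds. It is monotone in $E$ and invariant under rigid motions. Our main result is the following.

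\begin{thm}\label{thm:main}
Let $1\le k\le n-1$ and let $\Omega\subsetneq\R^n$ be any domain. A point $x_0\in\partial\Omega$ is regular if and only if
\begin{equation}\label{wiener}
\int_0^1\frac{\Ca\big(K\cap\overline B_r(x_0)\big)}{r^{2\beta}}\,\frac{dr}{r}=\infty .
\end{equation}
Consequently \eqref{ricci}--\eqref{blowup} has a smooth solution if and only if \eqref{wiener} holds at every $x_0\in\partial\Omega$.
\end{thm}

The denominator is $r^{n-2}$ for $k=1$, as in \cite{La1}, and $r^{2n-4}$ for $2\le k\le n-1$. The theorem shows in particular that regularity is a local property of $\Omega$.

The proof applies to more general equations. Let $\Gamma$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with $f>0$ and $\partial_if>0$ in $\Gamma$ and $f=0$ on $\partial\Gamma$. Assume that
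\begin{equation}\label{cone}
(1,0,\dots,0)\in\Gamma\qquad\text{and}\qquad(-1,1,\dots,1)\in\Gamma .
\end{equation}
For this class Duncan and Nguyen \cite{DN} proved smooth solvability on all compact manifolds with smooth boundary. With $A$ denoting the Schouten tensor, we consider
\begin{equation}\label{general}
f\big(\lambda(-g_v^{-1}A_{g_v})\big)=1,\qquad\lambda(-g_v^{-1}A_{g_v})\in\Gamma .
\end{equation}
Define $\beta$ by $(2\beta+1,-1,\dots,-1)\in\partial\Gamma$, and define $\Ca$ as above with $(f,\Gamma,A)$ in place of $(\sigma_k,\Gamma_k,\Ric)$.

\begin{thm}\label{thm:general}
Under these assumptions, Theorem \ref{thm:main} holds for equation \eqref{general}.
\end{thm}

Equation \eqref{ricci} is the case $f(\lambda)=\sigma_k^{1/k}\big((n-2)\lambda+\sigma_1(\lambda)(1,\dots,1)\big)$. The linear map inside $\sigma_k$ sends the two vectors in \eqref{cone} to $(n-1,1,\dots,1)$ and $2(n-2)(0,1,\dots,1)$, so \eqref{cone} holds exactly when $k\le n-1$. It sends $(2\beta+1,-1,\dots,-1)$ to $2\big((n-1)\beta,\beta-n+2,\dots,\beta-n+2\big)$, which gives the values of $\beta$ stated above.

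The next two theorems also hold in the setting of Theorem \ref{thm:general}. Write $\rho=\dist(\cdot,\partial\Omega)$.

\begin{thm}\label{thm:null}
For a compact set $E$ the following are equivalent.
\begin{enumerate}
\item $\Ca(E)=0$.
\item Equation \eqref{general} has no solution on $\R^n\setminus E$.
\item For every open set $O$, every solution in $O\setminus E$ is bounded above near each point of $O\cap E$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:uniform}
Let $\partial\Omega$ be compact. There is a solution of \eqref{general} with $\liminf_{\rho\to0}\rho\,e^{v}>0$ if and only if there are $c,r_0>0$ such that
\begin{equation}\label{density}
\Ca\big(\overline B_1\cap r^{-1}(K-x_0)\big)\ge c\quad\text{for all }x_0\in\partial\Omega,\ 0<r<r_0 .
\end{equation}
In that case $g_v$ is comparable to $\rho^{-2}g$ near $\partial\Omega$, and so it is complete there.
\end{thm}

For the Ricci equation the capacity can be estimated by the Hausdorff content $\Ha^d_\infty$. The following result includes $k=n$.

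\begin{thm}\label{thm:content}
Let $2\le k\le n$, and suppose that either $n-2<d\le n$, or $d=n-2$ and $k\le n-2$. Then $\Ca(E)\ge c\,\Ha^d_\infty(E)^{(n-2)/d}$ for every compact $E$. If $\Omega$ is bounded and
\[
\int_0^1\bigg(\frac{\Ha^d_\infty(K\cap\overline B_r(x_0))}{r^d}\bigg)^{1/d}\frac{dr}r=\infty\quad\text{for every }x_0\in\partial\Omega,
\]
then $\Omega$ carries a smooth complete metric satisfying \eqref{ricci}.
\end{thm}

In the following two examples the test \eqref{wiener} is explicit.

\begin{cor}\label{cor:examples}
\textup{(a)} Let $k\le n-1$, and let $K$ be a finite union of closed simplices of positive codimension, with $\Omega=\R^n\setminus K$ connected. Then \eqref{ricci}--\eqref{blowup} is solvable if and only if each point of $K$ lies in one of these simplices whose codimension $m$ satisfies $\mathbf v_m\in\Gamma_k$. The maximal solution is then complete at $K$.

\textup{(b)} Let $3\le k\le n-2$ and $K=\{(x_1,x'):0\le x_1\le1,\ |x'|\le\omega(x_1)\}$, where $\omega$ is continuous and nondecreasing, and $0<\omega(t)\le t$ for $t>0$. The tip of this thorn is regular for $\R^n\setminus K$ if and only if
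\[
\int_0^1\omega(t)^{n-3}\,t^{4-2n}\,dt=\infty .
\]
For $\omega(t)=t^p$ this means $p\le\frac{2n-5}{n-3}$.
\end{cor}

Some cases are not covered. The Ricci equation with $k=n$ violates the second condition in \eqref{cone}, and for it we obtain only Theorem \ref{thm:content}. The $\sigma_k$ equation for the Schouten tensor with $k\ge2$ violates the first. Moreover, on rough domains \eqref{blowup} does not imply completeness, even for $k=1$. We do not give a necessary and sufficient condition for completeness without the rate in Theorem \ref{thm:uniform}.

We now describe the method. The proofs for $k=1$ use integration by parts and the fact that a sum of supersolutions is a supersolution. Neither tool is available here. We use two powers of the conformal factor instead. In the variable $e^{\beta v}$, subsolutions can be added. This is the mechanism behind Nayatani's metrics \cite{Na}, and it leads to the sufficiency of \eqref{wiener}. In the variable $e^{\gamma v}$ with $\gamma>0$ small, solutions can be subtracted: a power of the difference is a subsolution of a uniformly elliptic equation without lower order terms, even across the singular set. Together with a universal bound for this difference (Lemma \ref{lem:diff}), this is the key to necessity.

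Wiener tests are known for $k$-Hessian equations without absorption \cite{La3}, and Lee and Lee \cite{LL} studied them for uniformly elliptic equations $F(\nabla^2u)=0$. Deriving such a test from Harnack-type inequalities is in the spirit of Trudinger and Wang \cite{TW}.

Section 2 contains preliminaries. Section 3 relates the capacity to a local boundary value problem, and Section 4 estimates the difference of two singular solutions. Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:null} are proved in Section 5, and the remaining results in Section 6.

\section{Preliminaries}

We work with $(f,\Gamma)$ as in Theorem \ref{thm:general}. Constants $c,C>0$ depend only on $n,f,\Gamma$ unless otherwise indicated. For symmetric matrices we write $X\in\Gamma$ and $f(X)$ for $\lambda(X)\in\Gamma$ and $f(\lambda(X))$. We write $X\succeq Y$ if $X-Y\in\overline\Gamma$. By concavity and homogeneity, $f(X+Y)\ge f(X)+f(Y)$ on $\overline\Gamma$.

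Equation \eqref{general} reads
\begin{equation}\label{eq}
f(S[v])=e^{2v},\quad S[v]\in\Gamma,\qquad\text{where }S[v]=\nabla^2v-dv\otimes dv+\tfrac12|\nabla v|^2I .
\end{equation}
It is invariant under $v\mapsto v(x_0+\lambda\,\cdot)+\log\lambda$. A \emph{subsolution} is a continuous function such that every $C^2$ function $\varphi$ touching it from above satisfies $S[\varphi]\in\overline\Gamma$ and $f(S[\varphi])\ge e^{2\varphi}$ at the contact point. The inequalities in Definition \ref{def:cap} are understood in the same way. Solutions and supersolutions are always smooth with $S[v]\in\Gamma$; a supersolution satisfies $f(S[v])\le e^{2v}$.

An \emph{extended} solution or supersolution is a continuous function with values in $(-\infty,+\infty]$ that is a solution or supersolution where it is finite. On a bounded open set, a subsolution that lies below a supersolution at the boundary lies below it everywhere. Indeed, \eqref{eq} rules out a positive maximum of the difference.

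\subsection{Two addition formulas}

For $b\ge0$ let $G_b(p)=\frac12|p|^2I-(1+b)\,p\otimes p$. Its eigenvalues are $\frac12|p|^2(-1-2b,1,\dots,1)$. By \eqref{cone} we can fix $\gamma>0$ such that
\[
G_b(p)\succeq0\quad(0\le b\le\gamma),\qquad -G_\beta(p)\in\partial\Gamma .
\]
Since $\Gamma\subset\Gamma_1$, we have $2\beta\ge n-2\ge1$. For $b>0$ and $U=e^{bv}$,
\[
T_b[U]:=\nabla^2U+\frac{G_b(\nabla U)}{bU}=b\,U\,S[v].
\]
So \eqref{eq} becomes $f(T_b[U])=b\,U^{1+2/b}$. Because $G_b$ is quadratic,
\[
T_b[U_1]+T_b[U_2]-T_b[U_1+U_2]=\frac{U_1U_2}{b(U_1+U_2)}\,G_b(\nabla\log U_1-\nabla\log U_2).
\]
Hence, for positive $C^2$ functions,
\begin{align}
T_\beta[U_1+U_2]&\succeq T_\beta[U_1]+T_\beta[U_2], & \nabla^2U&\succeq T_\beta[U],\label{add}\\
T_\gamma[U_1+U_2]&\preceq T_\gamma[U_1]+T_\gamma[U_2], & \nabla^2U&\preceq T_\gamma[U].\label{sub}
\end{align}
Also $\nabla^2v\preceq S[v]$. Finally, $T_\beta[|x|^{-2\beta}]=0$ because the metric $|x|^{-4}g$ is flat, and therefore $\nabla^2|x|^{-2\beta}\in\partial\Gamma$.

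\subsection{Maximal solutions}

With $c_0=\sqrt{2f(I)}$, the functions
\begin{equation}\label{balls}
\log\frac{c_0s}{\big|s^2-|x-z|^2\big|}
\end{equation}
solve \eqref{eq} inside and outside $B_s(z)$. We use the following known facts.

\smallskip
(F1) On a smooth bounded domain, \eqref{eq} has a smooth solution with any prescribed smooth boundary values, and also one that tends to $+\infty$ at the boundary. Locally bounded families of solutions are precompact in $C^\infty_{\rm loc}$. See \cite{Gu,GSW} for the Ricci equation, including $k=n$, and \cite{Gu} and \cite[Theorems 1.1 and 1.6]{DN} in general.

(F2) A solution in $B_r$ satisfies $|\nabla v|\le C(r^{-1}+\sup_{B_r}e^{v})$ in $B_{r/2}$ \cite[Theorem 1.8]{DN}.

\smallskip
By (F2) and comparison with \eqref{balls}, every solution in an open set $O$ satisfies
\begin{equation}\label{KO}
e^v+|\nabla v|\le C/\dist(\cdot,\partial O).
\end{equation}

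Let $\Omega$ be an open set, exhausted by smooth bounded open sets $\Omega_1\Subset\Omega_2\Subset\cdots$. Let $V_i$ be the solution in $\Omega_i$ that blows up at $\partial\Omega_i$, and put $V_i=+\infty$ outside $\Omega_i$. These extended solutions decrease to $v_\Omega$, which lies above every subsolution in $\Omega$. On each component, either $v_\Omega\equiv-\infty$, or $v_\Omega$ is a smooth solution that is bounded below on bounded sets; see \cite[Section 4]{GLN} and \cite[Section 3]{Su1}. By monotonicity, $\inf_BV_i\to\inf_{B\cap\Omega}v_\Omega$ for every ball $B$.

\begin{lemma}\label{lem:balls}
\textup{(a)} If $v$ is an extended solution on $\overline B_r$, $v\ge t$ on $\partial B_r$, and $re^t\le c_0/2$, then $v\ge t-Cr^2e^{2t}$ in $B_r$.

\textup{(b)} If $r\inf_{B_r}e^{V_i}\le1$, then $\inf_{B_{2r}}e^{V_i}\ge c\inf_{B_r}e^{V_i}$.
\end{lemma}

\begin{proof}
(a) Choose $s>r$ such that \eqref{balls}, with $z=0$, equals $t$ on $\partial B_r$. Then $s\ge c_0e^{-t}$, and the minimum of \eqref{balls} over $B_r$ is $t+\log(1-r^2/s^2)$. The claim follows by comparison.

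(b) Let $m=\inf_{B_r}V_i$, and choose $s<r$ such that \eqref{balls} equals $m$ on $\partial B_r$. Since $re^m\le1$, we have $1-s^2/r^2\ge c$. Comparison in $\Omega_i\setminus\overline B_r$ gives $e^{V_i}\ge\frac14e^m(1-s^2/r^2)$ in $B_{2r}\setminus B_r$.
\end{proof}

\subsection{Estimates for uniformly elliptic inequalities}

Define
\[
\M^-(X)=\max\{t:X\succeq tI\},\qquad\M^+(X)=\min\{t:X\preceq tI\}=-\M^-(-X).
\]
The first condition in \eqref{cone} gives $c|Y|I\preceq Y\preceq|Y|I$ for positive semidefinite $Y$. So $\M^\pm$ are uniformly elliptic, and $\M^\pm(0)=0$. Since $f(X)\ge f(I)\M^-(X)$ on $\overline\Gamma$, a solution $v$ and $U=e^{\gamma v}$ satisfy
\begin{equation}\label{pucci}
\M^-(\nabla^2v)\le Ce^{2v},\qquad\M^-(\nabla^2U)\le CU^q,\qquad q:=1+2/\gamma .
\end{equation}
If $v$ is an extended solution, then $\min(v,t)$ and $\min(U,t)$ satisfy these inequalities in the viscosity sense, with right-hand sides $Ce^{2t}$ and $Ct^q$ respectively.

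We recall three standard estimates \cite[Theorem 4.8 and Section 7.1]{CC}. In the first two, $Z\ge0$ is continuous in $B_r$ and $\M^-(\nabla^2Z)\le F$ for a constant $F\ge0$.

\smallskip
(E1) There is $\epsilon>0$ such that, for $0<\theta<1$ and $t>0$,
\[
|\{Z>t\}\cap B_{\theta r}|\le C_\theta\,r^n\,t^{-\epsilon}\Big(\inf_{B_{\theta r}}Z+r^2F\Big)^\epsilon .
\]

(E2) There is $C_*$ with the following property. Let $N>0$ and $N\ge\inf_{B_{r/2}}Z+r^2F$. Then there is a subset of $B_{r/2}$, of measure at least $\frac23|B_{r/2}|$, on which $Z\le C_*N$ and $Z$ is touched from below by a paraboloid $\pi$ with $r|\nabla\pi|+r^2|\nabla^2\pi|\le C_*N$ at the contact point. This follows from (E1) and Lin's estimate \cite{Li}, in the form given in \cite{CC}, applied to $\min(Z,tN)$ with $t$ large.

(E3) If $P\ge0$ is continuous and $\M^+(\nabla^2P)\ge0$ in $B_{r/2}$, then for every $p>0$,
\[
\sup_{B_{r/4}}P\le C_p\Big(r^{-n}\int_{B_{r/2}}P^p\Big)^{1/p}.
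\]

\section{Capacity and local potentials}

\begin{lemma}\label{lem:class}
Let $\phi\in\Su(E)$ and $\Psi=e^{\beta\phi}-1$.
\begin{enumerate}
\item[(a)] $\Psi\le C(1+\dist(\cdot,E)^{-\beta})$.
\item[(b)] Let $E'$ be a compact neighborhood of $E$, and let $\zeta\ge0$ be smooth with $\nabla^2\zeta\notin\Gamma$ outside $E'$. If $\Psi\le\zeta$ on $\partial E'$, then $\Psi\le\zeta$ outside $E'$.
\item[(c)] If $E\subset\overline B_r$ and $M(t)=\max_{\partial B_t}\Psi$, then $t^{2\beta}M(t)$ is nonincreasing for $t>r$ and is at least $\beta\,\mathfrak m(\phi)$.
\end{enumerate}
In particular $\Ca(E)<\infty$.
\end{lemma}

\begin{proof}
For (a), compare $\phi$ with \eqref{balls} on a ball of radius $s<\min(\dist(x,E),c_0/e)$ about $x$. That solution exceeds $1$, so the comparison argument applies.

By \eqref{add}, $\nabla^2\Psi\succeq0$ in the viscosity sense. If (b) failed, then $\Psi-\zeta+\eta|x|^2$ would have an interior local maximum for some small $\eta>0$. At that point $\nabla^2\zeta\succeq2\eta I$, so $\nabla^2\zeta\in\Gamma$, a contradiction. For (c), take $\zeta=M(t)(t/|x|)^{2\beta}$ in (b).
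\end{proof}

Let $E\subset\overline B_r$ be compact and nonempty, and let $\ell\in\R$. Choose smooth compact neighborhoods $E_i\subset B_{3r/2}$ that decrease to $E$. There is an extended solution $h_i$ on $\overline B_{4r}$ with
\[
h_i=\ell\ \text{ on }\partial B_{4r},\qquad\{h_i=+\infty\}=E_i .
\]
It is the increasing limit, as $j\to\infty$, of the solutions with boundary values $\ell$ on $\partial B_{4r}$ and $j$ on $\partial E_i$. The limit is finite outside $E_i$ by \eqref{KO}. It blows up at $\partial E_i$, by comparison with the solutions \eqref{balls} outside small balls contained in $E_i$. It keeps the value $\ell$ on $\partial B_{4r}$, because $e^{(n-2)v/2}$ is subharmonic for every solution $v$ and so has a fixed harmonic majorant in $B_{4r}\setminus B_{2r}$.

The functions $h_i$ decrease to a solution $h$ in $B_{4r}\setminus E$, which is continuous up to $\partial B_{4r}$ and equals $\ell$ there. We call $h$ the \emph{local potential of $E$ in $B_{4r}$ at level $\ell$}. By Lemma \ref{lem:balls}(a),
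\begin{equation}\label{hlow}
h_i\ge h\ge\ell-Cr^2e^{2\ell}\qquad\text{if }re^\ell\le c .
\end{equation}

\begin{prop}\label{prop:lower}
Let $\ell\le\ell_0$ and $Q=\min\{1,\Ca(E)r^{-2\beta}\}$. If $re^\ell\le c$, then
\[
h\ge\ell+cQ-Cr^2e^{2\ell}\quad\text{in }\overline B_{2r}\setminus E .
\]
Here $c$ and $C$ may also depend on $\ell_0$.
\end{prop}

\begin{proof}
Let $\phi\in\Su(E)$, let $M(t)$ be as in Lemma \ref{lem:class}, and put $\lambda=e^{2\ell}$ and $p=1+2/\beta$. On $B_{4r}\setminus E$ define
\[
\Phi=\kappa e^{\beta\phi}+\Phi_0,\qquad\Phi_0=1-\kappa(1+M(4r))-A\lambda(16r^2-|x|^2),\qquad\kappa=\frac{\kappa_0}{1+M(2r)} .
\]
We choose $\kappa_0\le\frac14$ with $2^pe^{2\ell_0}\kappa_0^{p-1}\le1$, and $A$ with $Af(I)\ge\beta2^p(e^{\beta p}+1)$.

If $\lambda r^2$ is small, then $\frac12\le\Phi_0\le1$ and $T_\beta[\Phi_0]\succeq A\lambda I$. By \eqref{add}, in the viscosity sense,
\[
f(T_\beta[\Phi])\ge\kappa f(T_\beta[e^{\beta\phi}])+A\lambda f(I)\ge\beta\lambda2^p\big((\kappa e^{\beta\phi})^p+1\big)\ge\beta\lambda\Phi^p .
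\]
In the middle inequality we used the choice of $A$ where $\phi\le1$, and both choices where $\phi>1$. Thus $\ell+\beta^{-1}\log\Phi$ is a subsolution. It is at most $\ell$ on $\partial B_{4r}$, so it lies below every $h_i$, and hence below $h$.

By Lemma \ref{lem:class}(c), $M(4r)\le M(2r)/2$ and $M(2r)\ge c\,\mathfrak m(\phi)r^{-2\beta}$. We evaluate $\Phi$ at a maximum point of $\phi$ on $\partial B_{2r}$ and take the supremum over $\phi$. This gives
\begin{equation}\label{maxh}
\max_{\partial B_{2r}}h\ge\ell+cQ-C\lambda r^2 .
\end{equation}

It remains to replace the maximum by the minimum. Let $Z=h-\ell+C\lambda r^2\ge0$, as in \eqref{hlow}. Put $\tau=\tr Df(S[h])$ and $(A^{ij})=\tau^{-1}Df(S[h])$. By concavity, $\tau\ge f(I)$ and $A^{ij}Y_{ij}\ge0$ for $Y\succeq0$. Hence $(A^{ij})$ is uniformly elliptic. By homogeneity, $A^{ij}S_{ij}[h]=e^{2h}/\tau$.

In the annulus $\{\frac32r<|x|<3r\}$, estimate \eqref{KO} gives $|\nabla h|\le C/r$ and $e^{2h}\le\lambda+2e^{2h}(h-\ell)_+\le\lambda+Cr^{-2}Z$. Therefore
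\[
|A^{ij}Z_{ij}|\le Cr^{-1}|\nabla Z|+Cr^{-2}Z+C\lambda .
\]
The Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} yields $\max_{\partial B_{2r}}Z\le C(\min_{\partial B_{2r}}Z+\lambda r^2)$. With \eqref{maxh}, this proves the claim on $\partial B_{2r}$. Lemma \ref{lem:balls}(a), applied to $h_i$, extends it to the ball.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\ell=0$, $r\le c$ and $0<\theta<1$. There is $C_\theta$ such that
\[
\inf_{B_{\theta r}\setminus E}h\le C_\theta\big(\Ca(E)r^{-2\beta}+r^2\big)
\]
whenever the right-hand side is less than $1$. If $\Ca(E)=0$, then $h\le0$.
\end{prop}

\begin{proof}
Suppose that $t=\min\{1,\min_{\partial B_{2r}}h\}$ is positive, and let
\[
\psi=\frac1\beta\log\Big(1+\frac{\beta t}2\Big(\frac{2r}{|x|}\Big)^{2\beta}\Big).
\]
By \eqref{add}, $S[\psi]\succeq0$. Also $0<\psi\le t/2$ for $|x|\ge2r$. Define $\phi=\max(h,0)$ in $B_{2r}\setminus E$, $\phi=\max(h,\psi)$ in $\overline B_{4r}\setminus B_{2r}$, and $\phi=\psi$ outside $B_{4r}$. Then $\phi\in\Su(E)$ and $\mathfrak m(\phi)=\frac t2(2r)^{2\beta}$. So in all cases $t\le C\,\Ca(E)r^{-2\beta}$.

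Now apply (E1) on $B_{3r}\subset B_{4r}$ to $Z=\min(h_i+Cr^2,1)$, which is nonnegative and satisfies $\M^-(\nabla^2Z)\le C$. For large $C_\theta$, the set where $Z>C_\theta(\inf_{B_{3r}}Z+r^2)$ is too small to contain $B_{\theta r}$. Letting $i\to\infty$ gives the first claim.

Suppose finally that $h(z)>0$ at some point $z$. The function $\max(h,0)$, extended by zero, belongs to $\Su(E)$. Outside a small ball about $z$, replace it by its maximum with $\beta^{-1}\log(1+\eta|x-z|^{-2\beta})$, where $\eta>0$ is small. The result belongs to $\Su(E)$ and has positive mass, so $\Ca(E)>0$.
\end{proof}

\begin{cor}\label{cor:nontrivial}
If $E\subset K\cap\overline B_r$ and $\Ca(E)\ge\sigma>0$, then $v_\Omega\ge-C(r,\sigma)$ in $\Omega\cap B_{2r}$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:lower} we can choose $\ell\le0$ and $\eta>0$, depending only on $r$ and $\sigma$, such that $h\ge\ell+\eta$ in $B_{2r}\setminus E$. On $\{h>\ell\}$ put $D=e^{\gamma h}-e^{\gamma\ell}$. By \eqref{sub}, $T_\gamma[D]\succeq T_\gamma[e^{\gamma h}]$, so $f(T_\gamma[D])\ge\gamma D^q$. Thus $\gamma^{-1}\log D$ is a subsolution, and it tends to $-\infty$ where $h\to\ell$. Comparison in $\Omega_i\cap\{h>\ell\}$ shows that it lies below $V_i$ for every $i$.
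\end{proof}

\section{The difference of two singular solutions}

The following lemma is the main step of the paper. Its constant does not depend on the singular sets.

\begin{lemma}\label{lem:diff}
Let $V$ be an extended solution and $h$ an extended supersolution on $\overline B_r$. Assume that $h=+\infty$ in a relative neighborhood of $\{V=+\infty\}$. Put
\[
D=(e^{\gamma V}-e^{\gamma h})_+\ \text{ where }h<\infty,\qquad D=0\ \text{ elsewhere},\qquad P=D^{\beta/\gamma}.
\]
Then $D$ is continuous, $\M^+(\nabla^2P)\ge0$ in $B_r$ in the viscosity sense, and
\begin{equation}\label{universal}
D(x)\le C(r-|x|)^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=e^{\gamma V}$ and $H=e^{\gamma h}$. The function $D$ vanishes near $\{h=\infty\}$, so it is continuous. On $\{D>0\}$ the functions $U,H,D,P$ are smooth.

\emph{Step 1. The differential inequality.} Let $\mu=\M^-(S[V])>0$. We claim that
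\begin{equation}\label{strict}
\M^+(\nabla^2P)\ge\beta\mu P\quad\text{on }\{D>0\}.
\end{equation}
Suppose that $\M^+(T_\gamma[D])<\gamma\mu D$ at some point of this set. Then $T_\gamma[D]\preceq\theta\gamma\mu UI$ for some $0\le\theta<D/U$. Since $U=H+D$ and $T_\gamma[U]\succeq\gamma\mu UI$, \eqref{sub} gives
\[
T_\gamma[H]\succeq T_\gamma[U]-T_\gamma[D]\succeq(1-\theta)T_\gamma[U].
\]
Hence $f(T_\gamma[H])\ge(1-\theta)\gamma U^q>\gamma HU^{q-1}>\gamma H^q$. This is impossible, because $h$ is a supersolution.

So $\M^+(S[w])\ge\mu$ for $w=\gamma^{-1}\log D$. Since $P=e^{\beta w}$, \eqref{add} gives $\nabla^2P\succeq\beta PS[w]$, and \eqref{strict} follows. As $P\ge0$, we also get $\M^+(\nabla^2P)\ge0$ in all of $B_r$.

\emph{Step 2. Rescaling.} Let $L=\max_{\overline B_r}(r-|x|)D(x)^{1/\gamma}$ be attained at $x_0$. We must bound $L$, so assume that $L$ is large. Rescale about $x_0$ by the factor $D(x_0)^{-1/\gamma}$. The rescaled functions are defined on $B_L$, where $D(0)=1$ and $D^{1/\gamma}\le L/(L-|x|)$. In particular,
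\begin{equation}\label{almostmax}
P(0)=1,\qquad P\le1+C_1|x|/L\quad\text{in }B_2 .
\end{equation}

Let $\kappa\in(0,\frac12)$ be a small constant, fixed below. The function $s\mapsto s^\gamma\inf_{B_s}U$ is continuous and tends to $0$ as $s\to0$. If $\inf_{B_1}U\le\kappa$, put $s=1$. Otherwise choose $s\in(0,1)$ with $s^\gamma\inf_{B_s}U=\kappa$.

\emph{Step 3. A point where the equation is nondegenerate.} On $B_{2s}$ consider
\[
Z_1=\min(s^\gamma U,\,4C_*\kappa),\qquad Z_2=1+2C_1s/L-P .
\]
Both are nonnegative. By \eqref{pucci}, $\M^-(\nabla^2Z_1)\le Cs^{-2}(4C_*\kappa)^q$. Since $q>1$, we can fix $\kappa$ so that the right-hand side is at most $\kappa/(4s^2)$. Then (E2) applies to $Z_1$ with $N=2\kappa$. By Step 1 and \eqref{almostmax}, it applies to $Z_2$ with $N=2C_1s/L$.

The two sets provided by (E2) intersect. Let $z\in B_s$ be a common point. From $Z_2$ we obtain, for large $L$,
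\begin{equation}\label{atz}
D(z)\ge\tfrac12,\qquad\nabla^2P(z)\le\frac{C}{sL}\,I .
\end{equation}
Since $Z_1(z)\le2C_*\kappa$, the truncation is inactive near $z$. So at $z$,
\[
s^\gamma U\le C,\qquad s^{\gamma+1}|\nabla U|\le C,\qquad s^{\gamma+2}\nabla^2U\ge-CI .
\]
The last inequality, \eqref{pucci} and uniform ellipticity give $s^{\gamma+2}|\nabla^2U(z)|\le C$. Moreover $s^\gamma U(z)\ge\kappa$. If $s<1$ this holds by the choice of $s$, and if $s=1$ it holds because $U(z)\ge D(z)\ge\frac12$.

It follows that the matrix $X=s^2S[V](z)$ satisfies $|X|\le C$ and $f(X)=(s^\gamma U(z))^{2/\gamma}\ge\kappa^{2/\gamma}$. Such matrices lie in a fixed compact subset of $\Gamma$. Hence $\mu(z)\ge c/s^2$. Now \eqref{strict} and \eqref{atz} give $c/s^2\le C/(sL)$, that is, $L\le Cs\le C$.
\end{proof}

We now compare $v_\Omega$ with the local potential of a piece of $K$. For $0\in\partial\Omega$, put
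\[
a(r)=\inf_{\Omega\cap B_r}e^{\gamma v_\Omega},\qquad y(r)=r\,a(r)^{1/\gamma},\qquad\delta(r)=\frac{a(r/2)}{a(r)}-1 .
\]

\begin{prop}\label{prop:local}
Let $r\le c$, let $\Omega$ be open, and let $h$ be the local potential of $E=K\cap\overline B_r\neq\emptyset$ in $B_{4r}$ at level $0$.
\begin{enumerate}
\item[(a)] $e^{\gamma v_\Omega}\le e^{\gamma h}+Cr^{-\gamma}$ in $\Omega\cap B_{r/2}$.
\item[(b)] If $0\in\partial\Omega$, $a(r)\ge1$ and $y(r/2)<\frac12$, then $\delta(r)\le C$ and
\[
\frac{e^{\gamma v_\Omega}}{a(r)}\le e^{\gamma(h+Cr^2)}+C_0\big(\delta(r)+y(r)\big)\quad\text{in }\Omega\cap B_{r/4}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $i$. For large $j$, the compact set $\overline B_r\setminus\Omega_j$ lies in the interior of $E_i$. Lemma \ref{lem:diff} therefore applies to $V_j$ and $h_i+t$, for any $t\ge0$. Taking $t=0$ and letting first $j\to\infty$ and then $i\to\infty$, we get (a).

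For (b), let $a,y,\delta$ denote the quantities defined with $V_j$ in place of $v_\Omega$. They converge to $a(r),y(r),\delta(r)$. For large $j$ we have $a\ge1$ and $y\le1$, and Lemma \ref{lem:balls}(b) gives $\delta\le C$. Thus $N:=\delta+y\le C$.

Form $D$ from $V_j$ and the supersolution $h_i+Cr^2+\gamma^{-1}\log a$. By \eqref{hlow}, this supersolution is at least $\gamma^{-1}\log a$. Let
\[
Z=\min\big(e^{\gamma V_j}/a,\ 3y^{-1/q}\big)-1\ge0\quad\text{on }B_r .
\]
Since $a^{q-1}=y^2/r^2$, \eqref{pucci} gives $\M^-(\nabla^2Z)\le Cy/r^2$. Also $\inf_{B_{r/2}}Z\le\delta$. By (E1),
\[
|\{Z>t\}\cap B_{r/2}|\le Cr^n(N/t)^\epsilon .
\]
Where $Z\le y^{-1/q}$, the truncation is inactive and $D/a\le Z$. On the rest of $B_{r/2}$, \eqref{universal} gives $D/a\le Cy^{-\gamma}$. With $p=\min\{\epsilon/2,\epsilon/(q\gamma)\}$ we obtain
\[
r^{-n}\int_{B_{r/2}}(D/a)^p\le CN^p+Cy^{-\gamma p}\big(Ny^{1/q}\big)^\epsilon\le CN^p .
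\]
Applying (E3) to $P=D^{\beta/\gamma}$, with exponent $p\gamma/\beta$, gives $D\le C_0aN$ in $B_{r/4}$. Letting $j\to\infty$ and then $i\to\infty$ proves (b).
\end{proof}

\section{Proof of the Wiener criterion}

Theorem \ref{thm:main} is a special case of Theorem \ref{thm:general}, which we now prove. Take $x_0=0$, and put
\[
r_j=2^{-j},\qquad Q_j=\Ca(K\cap\overline B_{r_j})\,r_j^{-2\beta}.
\]
Since $\Ca$ is monotone and finite, \eqref{wiener} is equivalent to $\sum_jQ_j=\infty$.

\subsection{Sufficiency}

Assume that $\sum Q_j=\infty$. By Corollary \ref{cor:nontrivial}, $v_\Omega\not\equiv-\infty$. Hence $m_j=\inf_{\Omega\cap B_{r_j}}v_\Omega$ is finite. It is nondecreasing in $j$, and $0$ is regular exactly when $m_j\to\infty$.

Suppose that $m_j\le\ell_0$ for all $j$. Let $h$ be the local potential of $K\cap\overline B_{r_j}$ in $B_{4r_j}$ at level $m_{j-2}$. Comparison in $\Omega_i\cap B_{4r_j}$ gives $h\le V_i$ for all $i$, so $h\le v_\Omega$. By Proposition \ref{prop:lower}, for large $j$,
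\[
m_{j-1}\ge m_{j-2}+c\min\{1,Q_j\}-Cr_j^2 .
\]
Summing over $j$, we find that $\sum\min\{1,Q_j\}<\infty$, a contradiction.

\subsection{Necessity}

Suppose that $0$ is regular and that $\sum Q_j<\infty$. Write $a_j,y_j,\delta_j$ for $a(r_j),y(r_j),\delta(r_j)$. Then $a_j\to\infty$. Let $h^j$ be the local potential of $K\cap\overline B_{r_j}$ in $B_{4r_j}$ at level $0$.

Let $N\ge2$ be an integer. Since $Q_j\to0$, Proposition \ref{prop:upper} gives $C_N$ and $j(N)$ such that
\begin{equation}\label{smallh}
\inf_{\Omega\cap B_{r_{j+N}}}h^j\le C_N(Q_j+r_j^2)<1\qquad\text{for }j\ge j(N).
\end{equation}
By Proposition \ref{prop:local}(a), $a_{j+N}\le e^\gamma+Cr_j^{-\gamma}$. Hence $y_{j+N}\le C2^{-N}$ for $j\ge j(N)$. As $N$ is arbitrary, $y_j\to0$.

Proposition \ref{prop:local}(b) now applies for all large $j$. Together with \eqref{smallh}, and after enlarging $C_N$ and $j(N)$, it gives $\delta_j\le C$ and
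\begin{equation}\label{key}
\frac{a_{j+N}}{a_j}\le1+C_0(\delta_j+y_j)+C_N(Q_j+r_j^2)\qquad\text{for }j\ge j(N).
\end{equation}
The essential point is that $C_0$ does not depend on $N$.

After a further enlargement of $j(N)$, the right-hand side of \eqref{key} is at most a constant $C_2$ that is independent of $N$. Fix $N\ge2C_0$ with $2^{-N}C_2^{1/\gamma}\le\frac12$. Then $y_{j+N}\le\frac12y_j$ for $j\ge j(N)$, so $\sum y_j<\infty$.

Since $a_{j+N}/a_j=\prod_{i=j}^{j+N-1}(1+\delta_i)$ and $\delta_i\ge0$, \eqref{key} implies
\[
\sum_{i=j}^{j+N-1}\delta_i\le C_0\delta_j+C_0y_j+C_N(Q_j+r_j^2).
\]
Sum this over $j(N)\le j\le J$. Each $\delta_i$ with $j(N)+N\le i\le J$ appears $N$ times on the left. Therefore
\[
(N-C_0)\sum_{i=j(N)+N}^{J}\delta_i\le C',
\]
where $C'$ does not depend on $J$. So $\sum\delta_i<\infty$, and the sequence $a_j$ is bounded. This contradicts $a_j\to\infty$, and Theorems \ref{thm:main} and \ref{thm:general} are proved. \qed

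\subsection{Sets of zero capacity}

\begin{proof}[Proof of Theorem \ref{thm:null}]
(1)$\Rightarrow$(3). Let $0\in O\cap E$ and $B_{2r}\subset O$ with $r$ small, and put $\Omega=B_{2r}\setminus E$. By Proposition \ref{prop:upper}, the local potential of $E\cap\overline B_r$ at level $0$ is nonpositive. By Proposition \ref{prop:local}(a), every solution $v$ in $O\setminus E$ satisfies $e^{\gamma v}\le e^{\gamma v_\Omega}\le1+Cr^{-\gamma}$ in $B_{r/2}\setminus E$.

(3)$\Rightarrow$(2). Suppose that a solution exists on $\R^n\setminus E$, and let $v$ be the maximal one. By (3) and \eqref{KO}, $L=\sup v$ is finite. Put $\tilde v=2v-L+\frac12\log2$. Then $S[\tilde v]=2S[v]+2G_0(\nabla v)\succeq2S[v]$, so $f(S[\tilde v])\ge2e^{2v}\ge e^{2\tilde v}$. Thus $\tilde v$ is a subsolution, and $\tilde v\le v$. But $\sup\tilde v>L$, a contradiction.

(2)$\Rightarrow$(1). If $\Ca(E)>0$, apply Corollary \ref{cor:nontrivial} with a ball $\overline B_r\supset E$. It shows that the maximal solution is finite on every component of $\R^n\setminus E$.
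\end{proof}

\section{Complete metrics and examples}

\subsection{Metrics comparable to the quasihyperbolic metric}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Assume \eqref{density}. Given $x\in\Omega$ with $\rho(x)<r_0$, rescale by the factor $\rho(x)$ about a nearest boundary point. Corollary \ref{cor:nontrivial} with $r=1$ gives $\rho(x)e^{v_\Omega(x)}\ge c'>0$, with $c'$ independent of $x$. The opposite inequality is \eqref{KO}.

Conversely, suppose that $e^{v_\Omega}\ge c_1/\rho$ where $\rho<r_0$. Rescale by a factor $r<r_0$ about a boundary point. In the rescaled domain, $e^{v_\Omega}\ge c_1/|x|$ in $\Omega\cap B_1$. Let $\theta\in(0,\frac12)$, and choose $s\le c$ with $C_\theta s^2<\frac12$, where $C_\theta$ is the constant in Proposition \ref{prop:upper}.

Suppose that $C_\theta\,\Ca(K\cap\overline B_1)s^{-2\beta}<\frac12$. Then the local potential of $K\cap\overline B_s$ at level $0$ is less than $1$ at some point $z\in\Omega\cap B_{\theta s}$. By Proposition \ref{prop:local}(a),
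\[
\frac{c_1}{\theta s}\le e^{v_\Omega(z)}\le\frac Cs .
\]
This is false if $\theta$ is fixed small enough in terms of $c_1$. Hence $\Ca(K\cap\overline B_1)\ge s^{2\beta}/(2C_\theta)$, which is \eqref{density}.
\end{proof}

\subsection{Hausdorff content}

The subsolution used here is Nayatani's metric \cite{Na}, with a Frostman measure in place of a Patterson--Sullivan measure. The second condition in \eqref{cone} is not used in this subsection.

\begin{proof}[Proof of Theorem \ref{thm:content}]
Constants may now depend on $d$, and we may assume that $\Ha^d_\infty(E)>0$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, $E$ carries a measure $\nu$ with $\nu(E)\ge c\,\Ha^d_\infty(E)$ and $\nu(B_s(z))\le s^d$ for all balls. For $x\notin E$ put
\[
U(x)=\int|x-z|^{-2d}\,d\nu(z),\qquad w=\frac1d\log U .
\]
Fix $x$. Let $\tilde\nu$ be the image of the probability measure $U(x)^{-1}|x-z|^{-2d}d\nu(z)$ under $z\mapsto\xi=(x-z)/|x-z|^2$. Let $\Sigma$ be the covariance matrix of $\tilde\nu$. Differentiation gives $S[w]=4(d+1)\Sigma-2(\tr\Sigma)I$, and so
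\begin{equation}\label{cov}
-\Ric_{g_w}=(n-2)S[w]+(\tr S[w])I=4(n-2)(d+1)\Sigma+4(d-n+2)(\tr\Sigma)I .
\end{equation}

We claim that $\tilde\nu(B_s(\xi_0))\le Cs^d/U$ for all balls. If $|\xi_0|\ge2s$, the preimage of the ball lies in a ball of radius $Cs|\xi_0|^{-2}$, and $|x-z|^{-1}\le2|\xi_0|$ on the preimage. This gives the claim. If $|\xi_0|<2s$, the preimage lies in $\{|x-z|\ge1/(3s)\}$, and the claim follows by summing over dyadic annuli.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\Sigma$. By Chebyshev's inequality, half of $\tilde\nu$ lies in a box with sides $C\sqrt{\lambda_i}$. The claim therefore gives $\lambda_1\ge cU^{2/d}$.

If $d=n-2$, then for $s>\sqrt{\lambda_d}$ the box is covered by $C\prod_{i<d}(1+\sqrt{\lambda_i}/s)$ balls of radius $s$. Using the claim and letting $s\downarrow\sqrt{\lambda_d}$, we get $\lambda_1\cdots\lambda_d\ge cU^2$. Hence $\lambda_1\cdots\lambda_k\ge cU^{2k/d}$ for $k\le d$.

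In both cases of the theorem, \eqref{cov} now shows that
\begin{equation}\label{nay}
S[w]\in\Gamma,\qquad f(S[w])\ge ce^{2w}.
\end{equation}

Let $\phi=\beta^{-1}\log(1+\kappa e^{\beta w})$. By \eqref{add} and \eqref{nay}, $f(T_\beta[e^{\beta\phi}])\ge c\kappa\,e^{(\beta+2)w}$. Where $\phi>1$ we have $e^{\beta\phi}\le C\kappa e^{\beta w}$. So $\phi\in\Su(E)$ if $\kappa$ is a small enough constant. Since $\mathfrak m(\phi)=\kappa\beta^{-1}\nu(E)^{\beta/d}$, the capacity estimate follows.

Now let $\Omega$ be bounded, so that $v_\Omega$ is a smooth solution bounded from below. Let $x_0\in\partial\Omega$, $x\in\Omega$, $r=|x-x_0|$ and $E=K\cap\overline B_r(x_0)$. By \eqref{nay}, $w-C$ is a subsolution, so
\[
e^{v_\Omega(x)}\ge c\,r^{-2}\,\Ha^d_\infty\big(K\cap\overline B_r(x_0)\big)^{1/d}.
\]
A divergent path of finite $g_{v_\Omega}$-length would have finite Euclidean length, and so it would converge to some $x_0\in\partial\Omega$. By the last inequality, the integral in the theorem would then be finite. Hence $g_{v_\Omega}$ is complete.
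\end{proof}

\subsection{Polyhedra and thorns}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(a) Let $\Pi$ be an affine plane of codimension $m\ge2$. The maximal solution on $\R^n\setminus\Pi$ is invariant under the similarities that preserve $\Pi$. So it is either $-\infty$ or of the form $\log(c/\dist(\cdot,\Pi))$. For a function of this form, the eigenvalues of $-g_v^{-1}\Ric_{g_v}$ are $c^{-2}\mathbf v_m$.

If $\mathbf v_m\in\Gamma_k$, then every point of $\Pi$ is regular, and by Theorem \ref{thm:main} every disc in $\Pi$ has positive capacity. If $\mathbf v_m\notin\Gamma_k$, the maximal solution is $-\infty$, and by Corollary \ref{cor:nontrivial} every compact subset of $\Pi$ has zero capacity. Note also that $\mathbf v_1,\mathbf v_2\in\Gamma_k$, and that a disc of codimension one contains a disc of codimension two.

A simplex contains a disc of its own dimension and of radius $cr$ within distance $r$ of each of its points, for all small $r$. So the stated condition implies \eqref{density}, and Theorem \ref{thm:uniform} applies.

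If the condition fails, choose a ball centered on $K$ that meets only simplices with $\mathbf v_m\notin\Gamma_k$. Among these take one of largest dimension. Near a generic point of it in the ball, $K$ is contained in a single plane with $\mathbf v_m\notin\Gamma_k$. This point is irregular by Theorem \ref{thm:main}.

(b) For $0<\eta\le r\le1$, let $E$ be the cylinder $\{|x_1|\le r,\ |x'|\le\eta\}$. We show that
\begin{equation}\label{cyl}
c\,r\eta^{n-3}\le\Ca(E)\le Cr\eta^{n-3}.
\end{equation}
The measure $\eta^{-2}dx$ on $E$ gives mass at most $Cs^{n-2}$ to every ball of radius $s$. Hence $\Ha^{n-2}_\infty(E)\ge cr\eta^{n-3}$, and the lower bound follows from Theorem \ref{thm:content}.

For the upper bound, recall that $\beta=n-2$, and let
\[
\zeta(x)=A\eta^{n-3}\int_{-r}^r|x-te_1|^{-2\beta}\,dt .
\]
For $X=\nabla^2|x|^{-2\beta}$, the matrix $(n-2)X+(\tr X)I$ is a positive multiple of $x\otimes x$. So for $X=\nabla^2\zeta$ the range of this matrix lies in the span of $e_1$ and $(0,x')$. Its rank is at most $2$, and since $k\ge3$ we have $\nabla^2\zeta\notin\Gamma$.

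Let $E'$ be the closed $2\eta$-neighborhood of the segment $[-r,r]e_1$. On $\partial E'$ we have $\zeta\ge cA\eta^{-\beta}$. By Lemma \ref{lem:class}(a), $e^{\beta\phi}-1\le C\eta^{-\beta}$ on $\partial E'$ for every $\phi\in\Su(E)$. For a large constant $A$, Lemma \ref{lem:class}(b) gives $\beta\,\mathfrak m(\phi)\le2Ar\eta^{n-3}$. This proves \eqref{cyl}.

The set $K\cap\overline B_r$ lies in a cylinder of half-length $r$ and radius $\omega(r)$. It contains a cylinder of half-length $r/8$ and radius $\frac12\omega(r/4)$. By \eqref{cyl},
\[
c\,r\,\omega(r/4)^{n-3}\le\Ca(K\cap\overline B_r)\le Cr\,\omega(r)^{n-3},
\]
and Theorem \ref{thm:main} gives the stated test.
\end{proof}

\end{document}
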